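# Quasi-Pinning for Arbitrary Particle Number and its Physical Relevance

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized Pauli constraints restrict the natural occupation numbers of pure fermionic states. Schilling found that the ground state of three harmonically coupled fermions almost saturates them, and conjectured that such quasi-pinning fixes the structure of the wave function. We prove sharp forms of both statements for every particle number $N$.

In the first part we show that the weight of a state on the configurations forbidden by a constraint $D\ge0$ is at most $D(\vec\lambda)$, in a suitable basis. This needs no spectral gap and holds in every finite dimension.

In the second part we treat $N$-Harmonium at weak coupling $\delta$, without truncating the $1$-particle Hilbert space. The distance of its occupation numbers to the region excluded by the generalized constraints is $C_N\delta^8+O(\delta^{10})$. The constant $C_N$ is explicit, and the error is uniform in $N\ge3$. We also determine the leading term of every occupation number.

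## 1 Introduction and Background

The natural occupation numbers (NONs) $\lambda_1\ge\lambda_2\ge\dots$ of an $N$-fermion state $\Psi$ are the eigenvalues of its $1$-particle reduced density operator ($1$-RDO) $\rho$, normalized to trace $N$. For a $d$-dimensional $1$-particle space, Pauli's principle confines them to
$$\Sigma_{N,d}=\Big\{1\ge\lambda_1\ge\dots\ge\lambda_d\ge0,\ \sum_j\lambda_j=N\Big\}.$$
Pure states reach only a convex polytope $\mathcal P_{N,d}\subset\Sigma_{N,d}$. It is cut out by generalized Pauli constraints [3, 4, 5]
$$D(\vec\lambda)=\kappa_0+\sum_j\kappa_j\lambda_j\ge0,\qquad\kappa_j\in\mathbb Z. \tag{1}$$

Schilling's thesis [1], building on [2], asks two questions about these constraints. Do ground states come close to saturating them? If so, what follows for $\Psi$?

For the first question, [1, 2] found saturations of order $\delta^8$ in the $3$-Harmonium ground state. Tennie, Ebler, Vedral and Schilling [6] carried the expansions up to $N=8$ and reported a minimal distance of order $\delta^{2N}$ for $N\ge4$. These analyses treat one $N$ at a time and truncate the spectrum. As [1] points out, truncation presumes that the unknown constraints of larger settings have moderate coefficients.

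For the second question, exact saturation implies a selection rule for Slater determinants [7]. The thesis proves its stability for $(N,d)=(3,6)$ near the Hartree–Fock point, and conjectures it in general; see also [8]. Schilling, Benavides-Riveros and Vrana [9] bounded the forbidden weight by $2D(\vec\lambda)$ when the NONs are well separated. Reuvers [10] recently removed the gap assumption, with the bound $\arcsin^2\sqrt{D(\vec\lambda)/\beta_D}$ for $D(\vec\lambda)<\beta_D$. There $\beta_D=1/7$ for $(3,6)$, and the general estimate is $\beta_D\ge2^d/(d(d+1)^{(d+1)/2})$.

This paper has two parts.

1. **Generalized Pauli constraints and pinning.** We replace these bounds by $D(\vec\lambda)$, and prove the conjecture of [1] in the state's own natural orbitals. We also give a criterion for pure $N$-representability that holds in infinite dimension.
2. **Pinning analysis for $N$-Harmonium.** We find the exact leading term of the quasi-pinning for all $N$. Its exponent is always $8$. Any stronger saturation comes from constraints that already follow from Pauli's principle and the ordering.

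## 2 Generalized Pauli Constraints and Pinning

### 2.1 Motivation and summary

In natural orbitals, $D(\vec\lambda)$ is an average of positive and negative contributions, so its smallness may be due to cancellation. We show that the negative contributions can always be rotated away without increasing the average. Afterwards we define the distance to the excluded region in a way that needs no list of constraints.

### 2.2 Physical relevance of quasi-pinning

For an orthonormal basis $B=\{f_j\}_{j=1}^d$ put $\hat D_B=\kappa_0+\sum_j\kappa_j\hat n(f_j)$. The Slater determinants built from $B$ are its eigenvectors, with integer eigenvalues. Let $W_B(\Psi)$ be the weight of $\Psi$ outside the kernel of $\hat D_B$.

As in [10], we assume that $D$ vanishes at some point of $\mathcal P_{N,d}$ with distinct entries. This holds for every facet of a full-dimensional $\mathcal P_{N,d}$ other than the ordering facets. It also holds for the Borland–Dennis inequality.

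**Theorem 1.** *Let (1) be valid on $\mathcal P_{N,d}$ and vanish at a point of $\mathcal P_{N,d}$ with distinct entries. Let $\Psi$ be any normalized state, with NONs $\vec\lambda$ and ordered natural orbitals $|j\rangle$. Then there is an orthonormal basis $B$ such that $\Psi$ has no component on the negative eigenspaces of $\hat D_B$, and*
$$\langle\Psi|\hat D_B|\Psi\rangle+\sum_{j<i}(\lambda_j-\lambda_i)\,|\langle i|f_j\rangle|^2\ \le\ D(\vec\lambda). \tag{2}$$

The proof is in Appendix A.

**Corollary 2.** *In this basis,*
$$W_B(\Psi)\le D(\vec\lambda),\qquad\Big\|\rho-\sum_j\lambda_j|f_j\rangle\langle f_j|\Big\|_{HS}^2\le2D(\vec\lambda).$$
*If $\varepsilon=\min_{k<d}(\lambda_k-\lambda_{k+1})>0$, the forbidden weight in the natural orbitals of $\Psi$ is at most $(1+4N/\varepsilon)\,D(\vec\lambda)$.*

*Proof.* Call the two terms on the left of (2) $x$ and $y$. Only nonnegative integer eigenvalues contribute to $x$, so $W_B\le x$.

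Let $U|j\rangle=f_j$, let $\Pi_k$ project onto the first $k$ natural orbitals, and put
$$g_k=\lambda_k-\lambda_{k+1}\quad(\lambda_{d+1}=0),\qquad s_k=\sum_{j\le k<i}|U_{ij}|^2.$$
Then $\rho=\sum_kg_k\Pi_k$, $y=\sum_kg_ks_k$ and $\|\Pi_k-U\Pi_kU^\dagger\|_{HS}^2=2s_k$. Since $\sum_kg_k\le1$, the second bound follows by convexity.

Now choose phases with $U_{jj}\ge0$. Unitarity gives $s_k=\sum_{i\le k<j}|U_{ij}|^2$ as well, so
$$\|U-1\|_{HS}^2\le2\sum_{i\ne j}|U_{ij}|^2\le4\sum_ks_k\le4y/\varepsilon.$$
On $N$-fermion states, $\|U^{\otimes N}-1\|\le\sqrt N\|U-1\|_{HS}$. The forbidden part of $\Psi$ in natural orbitals therefore has norm at most $\sqrt x+2\sqrt{Ny/\varepsilon}$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Remark.** The constant $1$ is optimal under the hypothesis of Theorem 1. For $D=1-\lambda_1$ in the setting $(4,8)$, every basis has $W_B\ge D(\vec\lambda)$.

### 2.3 Pinning analysis without truncation

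Let $\Sigma_N,\mathcal P_N\subset\ell^1$ be the corresponding sets for $d=\infty$.

**Definition 3.** The *pinning distance* of $\vec\lambda\in\mathcal P_N$ is
$$r(\vec\lambda)=\inf\{\|\vec\lambda-\vec\mu\|_1:\ \vec\mu\in\Sigma_N\setminus\mathcal P_N\}.$$

It measures how far $\vec\lambda$ is from a spectrum that Pauli's principle allows but no pure state has. It does not depend on how constraints are normalized. A different measure with a similar purpose is the $Q$-parameter of [11].

**Lemma 4.** *$\mathcal P_N$ is closed and convex.*

*Proof.* Suppose the NONs of $\Psi_m$ converge in $\ell^1$. Using isometries, give all $\Psi_m$ the same ordered natural orbitals. The weight of $\Psi_m$ outside the first $d$ orbitals is at most $\sum_{j>d}\lambda_j(\Psi_m)$, which tends to zero uniformly in $m$. So a subsequence converges. The NONs are $\ell^1$-continuous in the state, hence $\mathcal P_N$ is closed. By the same continuity, it is the closure of the convex set $\bigcup_d\mathcal P_{N,d}$. ∎

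We describe $\vec\mu\in\Sigma_N$ by its hole and particle occupancies,
$$h_k=1-\mu_{N+1-k}\quad(h_k=0\text{ for }k>N),\qquad p_k=\mu_{N+k}.$$
Both sequences are non-increasing, and they have equal sums. Define
$$P_e=p_4+p_6+\cdots,\qquad P_o=p_5+p_7+\cdots,\qquad P=P_e+P_o,$$
and likewise $H_e,H_o,H$ for the holes. For $\{i,j,k\}=\{1,2,3\}$ let
$$w_i=h_j+h_k-p_j-p_k,\qquad S=h_2+h_3-p_1-P=p_2+p_3-h_1-H.$$
Then $w_1+w_2+w_3=2(P-H)$. In the setting $(3,7)$, the inequalities $w_i\ge0$ and $S\ge0$ are the four known constraints [3, 5].

We write $(ij|ab)$ for the determinant with holes $i,j$ and particles $a,b$, and also for its vector $(h,p)$.

**Proposition 5.** *There is an absolute constant $c>0$ with the following property. Let $N\ge3$ and $\vec\mu\in\Sigma_N$, with $2p_3\le p_2\le1/8$ and $S+H+P\le c\,p_3$. Then $\vec\mu\in\mathcal P_N$ whenever*
$$S\ge0,\qquad P_o-2H_e\le w_i\le2P_e-H_o\quad(i=1,2,3). \tag{3}$$

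The proof uses superpositions of determinants that pairwise differ in at least two orbitals. Such states have a diagonal $1$-RDO. They were used for other inner approximations in [12, 13].

*Proof.* Split the particle tail: for $k\ge4$ put
$$p_k'=\sum_{l\ge k,\ l\text{ odd}}(p_l-p_{l+1}),\qquad p_k''=p_k-p_k'.$$
Then $p_4'=p_5'\ge p_6'=p_7'\ge\cdots$ and $P_e-P_o=p_4''\ge p_5''=p_6''\ge\cdots$. For $\{i,j,k\}=\{1,2,3\}$ define
$$A_i'=p_5'(jk|45)+p_7'(jk|67)+\cdots,$$
$$A_i''=p_4''(jk|i4)+p_5''(jk|56)+p_7''(jk|78)+\cdots.$$
The sum $A_i=A_i'+A_i''$ has the particle tail of $\vec\mu$ and no hole tail. With $\alpha=2P_e-P_o\ge0$ it satisfies
$$w_l(A_i)=P_o+\alpha\delta_{il},\qquad-P_o\le S(A_i)\le0.$$
Exchanging holes and particles gives $B_i=B_i'+B_i''$. With $\beta=2H_e-H_o\ge0$ it satisfies $w_l(B_i)=-H_o-\beta\delta_{il}$ and $-H_o\le S(B_i)\le0$.

Put $q_i=w_i-P_o+H_o$. Then $\sum_iq_i=\alpha-\beta$, and (3) says $-\beta\le q_i\le\alpha$. Whether one, two or three of the $q_i$ are positive, their positive parts sum to at most $\alpha$. Hence $q=\alpha x-\beta y$ for some probability vectors $x,y\in\mathbb R^3$.

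The vector $(h,p)-\sum_i(x_iA_i+y_iB_i)$ has no tails and has $w_1=w_2=w_3=0$. It therefore equals
$$a\,(12|12)+b\,(13|13)+f\,(23|23).$$
Its $S$-value is $2f$, so $f\ge0$ by (3). With $\eta=S+H+P$ we have $f=O(\eta)$, $a=p_2+O(\eta)$ and $b=p_3+O(\eta)$.

Thus $(h,p)$ is the average of the thirteen vectors $a(12|12)+b(13|13)+13m$, where $m$ runs through
$$x_iA_i',\quad x_iA_i'',\quad y_iB_i',\quad y_iB_i'',\quad f(23|23).$$
Within each vector, any two determinants differ in at least two orbitals. Giving the remaining weight to the reference determinant produces a state with these occupancies. They are correctly ordered for small $c$: the gaps $b$, $a-b$, $b$ are at least $p_3-O(\eta)$, and $m=O(\eta)$ has non-increasing tails. Lemma 4 completes the proof. ∎

## 3 Pinning Analysis for $N$-Harmonium

### 3.1 Motivation and summary

We first rotate the orbitals so that, up to order $\delta^4$, the ground state consists of eleven determinants with explicit weights. Proposition 5 then bounds the pinning distance from below. A single known constraint gives the matching upper bound.

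### 3.2 Model and ground state

For $N\ge3$ spinless fermions on the line, consider
$$\hat H=\sum_i\Big(\frac{\hat p_i^2}{2m}+\frac{m\omega^2x_i^2}2\Big)+\frac K2\sum_{i<j}(x_i-x_j)^2,\qquad\delta=\frac14\ln\Big(1+\frac{NK}{m\omega^2}\Big).$$
The ground state is the Vandermonde determinant $\Delta_N$ times a Gaussian [1]. The Gaussian has length scale $l_+$ in the relative coordinates and $e^\delta l_+$ in the center-of-mass coordinate.

We use the Bargmann representation, in which the oscillator states of length $l_+$ are $z^n/\sqrt{n!}$. Let $|0\rangle\propto\Delta_N(z)$ be the filled Fermi sea. The ground state arises from it by squeezing the center-of-mass mode, whose creation operator is $Z/\sqrt N$. Up to normalization it is
$$\tilde\Psi=e^{tZ^2/2}|0\rangle,\qquad Z=\sum_iz_i,\qquad t=\frac\tau N,\qquad\tau=\tanh\delta. \tag{4}$$

### 3.3 Natural occupation numbers

Let $\nu=N^2(N^2-1)$ and define the following coefficients.

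| determinant | $\gamma$ |
|---|---|
| $(12\vert34)$ | $\nu(N+1)(N+2)^2(N+3)/576$ |
| $(13\vert24)$ | $\nu(N^2-4)(N+1)(N+3)/64$ |
| $(23\vert14)$ | $\nu(N^2-4)(N-1)(N+3)/144$ |
| $(14\vert14)$ | $\nu(N^2-4)(N^2-9)/64$ |
| $(23\vert23)$ | $289\,\nu(N^2-4)(N^2-1)/5184$ |

The coefficients of $(34|12)$, $(24|13)$ and $(14|23)$ follow from the first three rows by $N\to-N$.

**Lemma 6.** *In a suitable orthonormal basis, the normalized ground state is $\Psi_0+R$ with $\|R\|=O(|\delta|^5)$. Here $\Psi_0$ is a superposition of the reference determinant and ten double excitations, with the following weights:*

- *$\frac14\nu t^4(1+O(\delta^2))$ for $(12|12)$;*
- *$\frac19\nu(N^2-4)t^6(1+O(\delta^2))$ for $(13|13)$;*
- *$\gamma t^8+O(\delta^{10})$ for each of the eight determinants above.*

*For $k\le4$, $h_k$ equals the total weight of the determinants with hole $k$, up to $O(\delta^{10})$. The same holds for $p_k$. Moreover $\sum_{k\ge5}(h_k+p_k)=O(\delta^{10})$. All errors are uniform in $N$.*

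The proof is in Appendix B.1. The first two excitations, together with the reference determinant, form the pinned Borland–Dennis state. They do not contribute to $w_i$ or $S$. The other eight give, up to $O(\delta^{10})$,
$$w_1=\frac{\nu N(N^2-4)}{18}t^8,\qquad w_2=\frac{\nu N(N^2-4)}4t^8,\qquad w_3=\frac{\nu N(2N^2+7)}{36}t^8,$$
$$S=\frac{\nu(N^2-4)(26N^2+55)}{324}t^8,\qquad h_4=\frac{\nu(N-2)(N-3)(23N^2+63N+46)}{576}t^8. \tag{5}$$
For $N=3$ the coefficients of $\delta^8$ in $w_1,w_2,w_3,S$ are $\frac{20}{2187},\frac{10}{243},\frac{50}{2187},\frac{2890}{59049}$. These are the four saturations found in [1, 2].

The next result, proved in Appendix B.2, establishes the hierarchy conjectured in [1] and supplies its coefficients.

**Theorem 7.** *For fixed $N\ge3$ and $k\ge4$, as $\delta\to0$,*
$$1-\lambda_{N+1-k}\sim\binom Nk\Big[(N+1)^k-\binom{N+k}k\Big]\Big(\frac\delta N\Big)^{2k}\qquad(k\le N),$$
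$$\lambda_{N+k}\sim\binom{N+k-1}k\Big[(N-1)^k-\binom{N-1}k\Big]\Big(\frac\delta N\Big)^{2k}.$$

For $k=4$ this agrees with Lemma 6, which is derived independently.

### 3.4 Pinning analysis for weak interaction

**Theorem 8.** *There are absolute constants $\delta_0,C>0$ such that, for all $N\ge3$ and $|\delta|\le\delta_0$,*
$$\big|r(\vec\lambda(\delta))-C_N\delta^8\big|\le C\delta^{10},\qquad C_N=\frac{(N^2-1)(N-2)(23N^3+26N^2-79N-138)}{288\,N^6}.$$

*Proof.* Put $r_0=2(h_4+w_1)$, evaluated at $\vec\lambda(\delta)$. By (5), $r_0=C_N\delta^8+O(\delta^{10})$. Also by (5), up to $O(\delta^{10})$ we have $w_2,w_3\ge w_1$ and $2S\ge r_0$. The last inequality follows by comparing coefficients in
$$\frac{(N+2)(26N^2+55)}{162}\ge\frac{23N^3+26N^2-79N-138}{288}.$$

*Upper bound.* Modify $\vec\lambda$ as follows. Set $h_k=0$ for $k\ge4$ and $p_k=0$ for $k\ge5$. Increase $p_2$ by $w_1+\delta^{10}$, and adjust $h_1$ to restore the normalization.

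The gaps between the first four hole occupancies, and between the first four particle occupancies, are at least of order $\delta^6$. So the result $\vec\mu$ lies in $\Sigma_N$, at distance $r_0+O(\delta^{10})$ from $\vec\lambda$.

A state with NONs $\vec\mu$ would have $N-3$ frozen fermions and three fermions in seven orbitals. Their NONs $\vec\mu\,'$ would obey the constraint [3, 5]
$$w_1(\vec\mu)=2-(\mu_1'+\mu_2'+\mu_5'+\mu_6')\ge0.$$
But $w_1(\vec\mu)=-\delta^{10}$. Hence $\vec\mu\notin\mathcal P_N$.

*Lower bound.* Let $\vec\mu\in\Sigma_N$ lie at distance $x\le r_0$ from $\vec\lambda$. By Lemma 6, the size conditions of Proposition 5 hold for small $\delta$, uniformly in $N$. Since $H_e\ge0$, condition (3) follows if the three affine functions in the table are nonnegative at $\vec\mu$.

| function | coefficients of the $\mu_j$ | value at $\vec\lambda$, up to $O(\delta^{10})$ |
|---|---|---|
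| $S$ | in $\{-1,0\}$ | $S\ge r_0/2$ |
| $w_i+H_e-P_o$ | in $\{-1,0\}$ | $w_i+h_4\ge r_0/2$ |
| $2P_e-H_o-w_i$ | in $\{0,1,2\}$ | $2h_4+w_j+w_k\ge r_0$ |

The last row uses $w_1+w_2+w_3=2(P-H)$. The positive and negative parts of $\vec\mu-\vec\lambda$ each have mass $x/2$. So the first two functions change by at most $x/2$, and the third by at most $x$. Hence $\vec\mu\in\mathcal P_N$ whenever $x\le r_0-C'\delta^{10}$, with $C'$ absolute. ∎

With $u=1/N$ we have $288\,C_N=(1-u^2)(23-20u-131u^2+20u^3+276u^4)$. Both factors are positive and decreasing on $[0,1/3]$. So $C_N$ increases from $C_3=40/2187$ to the limit $23/288$.

Theorem 8 also controls constraints that have never been computed.

**Corollary 9.** *Let $d\ge N+4$, let $D\ge0$ be valid on $\mathcal P_{N,d}$, and suppose $D(\vec\xi)<0$ for some $\vec\xi\in\Sigma_{N,d}$. Then*
$$\liminf_{\delta\to0}\ \delta^{-8}D(\lambda_1(\delta),\dots,\lambda_d(\delta))\ \ge\ \frac{C_N|D(\vec\xi)|}{2N}>0.$$

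*Proof.* Setting $h_k=p_k=0$ for $k\ge5$ and adjusting $h_1$ gives $\vec\lambda'\in\Sigma_{N,d}$ within $O(\delta^{10})$ of $\vec\lambda$. We have $\|\vec\lambda'-\vec\xi\|_1\le2N$. By Theorem 8, $(1-\theta)\vec\lambda'+\theta\vec\xi$ lies in $\mathcal P_N\cap\Sigma_{N,d}=\mathcal P_{N,d}$ for some $\theta=(C_N-o(1))\delta^8/2N$. Therefore $(1-\theta)D(\vec\lambda')\ge\theta|D(\vec\xi)|$. ∎

By Theorem 7, $1-\lambda_1$ has order $\delta^{2N}$. This accounts for the scaling reported in [6]. For $N\ge5$, Corollary 9 shows that no constraint which actually strengthens Pauli's principle is saturated to that order.

## 4 Summary and Conclusion

Quasi-pinning implies the selection rule with error at most $D(\vec\lambda)$, for all particle numbers, finite dimensions and patterns of degeneracy.

In $N$-Harmonium the pinning distance is $C_N\delta^8$ to leading order, while the distance to the Hartree–Fock point is $(1-N^{-2})\delta^4$. Because the error is uniform in $N$, the effect survives for macroscopic particle numbers. It becomes somewhat weaker as fermions are added. For small nonzero coupling, the ground state is never exactly pinned by a constraint that strengthens Pauli's principle.

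Our results on Harmonium concern weak coupling only, and we have not computed $\delta_0$. Other pair potentials and spin-adapted constraints are not treated here.

## Appendix A. Stability of the Selection Rule

Fix an orthonormal basis $\{|j\rangle\}$. Let $V_{<0}$ and $V_{\ge0}$ be the spectral subspaces of the corresponding operator $\hat D$. Write $\Gamma(g)=g^{\otimes N}$ and $\mathsf K=\sum_j\kappa_j|j\rangle\langle j|$. Let $\mathcal N$ be the group of matrices $n$ with $n|j\rangle\in|j\rangle+\mathrm{span}\{|i\rangle:i>j\}$.

The first lemma is Ressayre's dominance condition [14]. We prove it by the Hessian argument of Vergne and Walter [15]. The second lemma adds a remainder term to the Hersch–Zwahlen principle [16], and this term yields (2).

**Lemma A.1.** *$\Gamma(\mathcal N)V_{\ge0}$ is dense in $\wedge^N\mathbb C^d$.*

*Proof.* Choose a pinned state $\psi$ with distinct NONs $\mu_j$ and natural orbitals $|j\rangle$. It minimizes $D$, so first-order perturbation theory gives $\hat D\psi=0$.

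We claim that the vectors $a_i^\dagger a_j\psi$ with $i>j$ and $\kappa_i<\kappa_j$ span $V_{<0}$. They are eigenvectors of $\hat D$. So if the claim fails, some unit vector $\phi$ with $\hat D\phi=-m\phi$, $m>0$, is orthogonal to all of them.

Let $A$ be the first-order change of the $1$-RDO along $\psi+\epsilon\phi$. An entry $A_{ij}$ can be nonzero only if $|\kappa_i-\kappa_j|=m$. By the orthogonality, for $i<j$ it can be nonzero only if $\kappa_i<\kappa_j$. Second-order perturbation theory then gives
$$D=\epsilon^2\Big[-m+\sum_{i<j}\frac{\kappa_i-\kappa_j}{\mu_i-\mu_j}|A_{ij}|^2\Big]+O(\epsilon^3)<0,$$
which contradicts the validity of $D$.

Hence the polynomial map $(n,v)\mapsto\Gamma(n)v$ on $\mathcal N\times V_{\ge0}$ has surjective differential at $(1,\psi)$. By Chevalley's theorem, its image contains a nonempty Zariski-open set. ∎

**Lemma A.2.** *For each $n\in\mathcal N$ there is a unitary $U$ with $\Gamma(n)V_{\ge0}=\Gamma(U)V_{\ge0}$ and*
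$$\mathrm{Tr}[\Pi_kU\mathsf KU^\dagger]+s_k\le\sum_{j\le k}\kappa_j\qquad(k=1,\dots,d), \tag{6}$$
*where $\Pi_k$ and $s_k$ are as in Corollary 2.*

*Proof.* Apply the Gram–Schmidt procedure to the vectors $n|j\rangle$ in order of decreasing $\kappa_j$, breaking ties by decreasing $j$. Call the result $f_j=U|j\rangle$. Then $U^\dagger n$ preserves every subspace $\mathrm{span}\{|j\rangle:\kappa_j\ge c\}$, so $\Gamma(U^\dagger n)$ preserves $V_{\ge0}$.

Let $Q_c$ project onto $\mathrm{span}\{f_j:\kappa_j\ge c\}$. The vectors $n|i\rangle$ with $i>k$ and $\kappa_i\ge c$ lie in the ranges of both $Q_c$ and $1-\Pi_k$. They are orthogonal to every $f_j$ with $j\le k$ and $\kappa_j=c$. Therefore
$$\mathrm{Tr}[(1-\Pi_k)Q_c]\ge\#\{i>k:\kappa_i\ge c\}+\sum_{j\le k,\ \kappa_j=c}\|(1-\Pi_k)f_j\|^2.$$
Sum over the integers $c$ from $\kappa_{\min}$ to $\kappa_{\max}$, and use $U\mathsf KU^\dagger=\kappa_{\min}-1+\sum_cQ_c$. This gives $\mathrm{Tr}[(1-\Pi_k)U\mathsf KU^\dagger]\ge\sum_{i>k}\kappa_i+s_k$, which is equivalent to (6). ∎

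*Proof of Theorem 1.* Take the $|j\rangle$ to be the natural orbitals of $\Psi$. By the two lemmas, $\Psi$ is a limit of vectors in $\Gamma(U_m)V_{\ge0}$, where each $U_m$ obeys (6). A subsequence of the $U_m$ converges to a unitary $U$. It also obeys (6), and $\Psi\in\Gamma(U)V_{\ge0}$. Multiplying (6) by $\lambda_k-\lambda_{k+1}$ and summing over $k$ gives (2). ∎

## Appendix B. Technical Results for $N$-Harmonium

### B.1 Proof of Lemma 6

By *energy* we mean the degree in $z$ minus the degree of $|0\rangle$. The coefficient of $\tau^m$ in (4) has energy $2m$ and norm at most $1$.

**Step 1: a triangular change of orbitals.** As a power series, $\tilde\Psi=\mathbb E[e^{\sigma Z}|0\rangle]$, where $\sigma$ is a centered Gaussian of variance $t$. The state $e^{\sigma Z}|0\rangle$ is the Slater determinant of the functions $z^ne^{\sigma z}$, $n<N$. Introduce
$$\xi_i=(-1)^{i-1}(i-1)!\,z^{N-i},\qquad\eta_a=\frac{z^{N-1+a}}{(a-1)!}.$$
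The identity $\sum_{q<i}(-1)^q\binom nq=(-1)^{i-1}\binom{n-1}{i-1}$ gives
$$\xi_i\,e^{\sigma z}\sum_{q<i}\frac{(-\sigma z)^q}{q!}=\xi_i+\sum_{a\ge1}y_{ia}\eta_a,\qquad y_{ia}=\frac{\sigma^{i+a-1}}{i+a-1}.$$
Let $E_{ai}$ be the one-body operator that replaces $\xi_i$ by $\eta_a$. These operators commute, and we obtain the Thouless form [17]
$$e^{\sigma Z}|0\rangle=\exp\Big(\sum_{i,a}y_{ia}E_{ai}\Big)|0\rangle.$$

Put $T=\sum\mathbb E[y_{ia}]E_{ai}$. Then $e^{-T}\tilde\Psi$ contains no single excitations. Triple excitations have energy at least $9$, so they first occur at order $t^5$. For $i<j$ and $a<b$, the vector $[ij|ab]=E_{ai}E_{bj}|0\rangle$ has coefficient
$$\mathrm{Cov}(y_{ia},y_{jb})-\mathrm{Cov}(y_{ib},y_{ja}),$$
which is symmetric under $ij\leftrightarrow ab$. Gaussian moments give the following complete list up to $t^4$, modulo this symmetry.

- Order $t^2$: $\ \frac12[12|12]$.
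- Order $t^3$: $\ \frac43[13|13]$, $\ \frac32[12|14]$, $\ -\frac16[12|23]$.
- Order $t^4$: $\ \frac{15}2[12|16]$, $\ \frac12[12|25]$, $\ [12|34]$, $\ 8[13|15]$, $\ \frac32[13|24]$, $\ 9[14|14]$, $\ \frac12[14|23]$, $\ [23|23]$.

Apply the following substitution to both hole and particle labels:
$$\mathbf1\to\mathbf1+\tfrac t3\mathbf3-t^2\mathbf5,\qquad\mathbf2\to\mathbf2+3t\,\mathbf4+15t^2\,\mathbf6,\qquad\mathbf3\to\mathbf3+6t\,\mathbf5.$$
It is induced by a unipotent, energy-raising $1$-particle map $g$ with $\Gamma(g)|0\rangle=|0\rangle$. Terms with a hole label above $N$ are absent throughout. On antisymmetric pairs it acts as
$$\mathbf{12}\to\mathbf{12}+t(3\cdot\mathbf{14}-\tfrac13\mathbf{23})+t^2(15\cdot\mathbf{16}+\mathbf{25}+\mathbf{34})+O(t^3),$$
$$\mathbf{13}\to\mathbf{13}+6t\cdot\mathbf{15}+O(t^2).$$
Comparison with the list shows that $e^{-T}\tilde\Psi=\Gamma(g)\Phi$ modulo $t^5$, where
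$$\begin{aligned}\Phi={}&|0\rangle+\tfrac{t^2}2[12|12]+\tfrac{4t^3}3[13|13]+t^4\Big(\tfrac12[12|34]+\tfrac12[34|12]+\tfrac32[13|24]+\tfrac32[24|13]\\&+[23|14]+[14|23]+\tfrac92[14|14]+\tfrac{17}{18}[23|23]\Big).\end{aligned}$$
The weights in Lemma 6 are the squared norms of these terms, computed from
$$\|[ij|ab]\|^2=\frac{(N-1+a)!\,(N-1+b)!}{(N-i)!\,(N-j)!\,\big[(i-1)!(j-1)!(a-1)!(b-1)!\big]^2}.$$

**Step 2: passing to a unitary.** Drop the terms of $T$ beyond order $t^4$, and write $e^T\Gamma(g)=e^X$. Here $X=\sum_m\tau^mX_m$ is a finite sum of one-body operators, and $X_m$ raises the energy by $2m$. Only hole and particle labels up to $8$ are involved. A map $z^n\mapsto t^mz^{n+2m}$ within this window has norm at most $(|t|(N+7))^m$, so the $X_m$ are bounded uniformly in $N$.

Consider $\exp(-\sum_m\tau^m(X_m-X_m^\dagger))\tilde\Psi$. It is holomorphic and uniformly bounded for $|\tau|\le1/2$, so its Taylor remainders are uniform in $N$. Its coefficient of $\tau^m$ contains only the energies $2m,2m-4,2m-8,\dots$, and the part of energy $2m$ agrees with that of $e^{-X}\tilde\Psi$.

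Up to order $\tau^4$, it therefore differs from $\Phi$ only by:

- multiples of $|0\rangle$ at orders $\tau^2$ and $\tau^4$;
- a multiple of $(12|12)$ at order $\tau^4$;
- single excitations $(\tau^3Y_3+\tau^4Y_4)|0\rangle$, where the one-body operators $Y_3$ and $Y_4$ raise the energy by $2$ and $4$.

The further rotation $\exp(-\sum_{m=3,4}\tau^m(Y_m-Y_m^\dagger))$ removes these single excitations and changes nothing else below order $\tau^5$. It preserves the rule that the energy at order $\tau^m$ is congruent to $2m$ modulo $4$. Hence the coefficient of each determinant is an even or an odd function of $\tau$.

After normalizing, let $\Psi_0$ be the projection onto the eleven determinants of $\Phi$, and let $R$ be the rest. This proves the statements about the weights and about $R$.

**Step 3: occupation numbers.** The eleven determinants pairwise differ in at least two orbitals, so $\Psi_0$ has a diagonal $1$-RDO. Consider the map $M_0$ that sends the $j$-th basis vector to $a_j\Psi_0$, and the map $M$ defined likewise from $\Psi_0+R$. The squared singular values of $M$ are the NONs, and $\|M-M_0\|\le\|R\|$.

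The nonzero small singular values of $M_0$ belong to the particles $1,2,3,4$. They have exact orders $\tau^2,\tau^2,|\tau|^3,\tau^4$, uniformly in $N$. The first two differ by an amount of order $\tau^4$, so the perturbation does not change their ordering.

Both states have definite parity, so we may treat even and odd orbitals separately. Within its parity sector, each of these singular values $s$ is at distance at least $s/2$ from the others. Its first-order shift is proportional to $\mathrm{Re}\langle\Psi_0|\hat n_j|R\rangle$, which vanishes. Second-order perturbation theory for $\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix}$ bounds the shift by $O(\|R\|^2/s)$. Hence $s^2$ changes by $O(\tau^{10})$. Replacing $a_j$ by $a_j^\dagger$ treats the holes.

Finally, by Ky Fan's principle, $\sum_{k\ge5}(h_k+p_k)$ is at most the expected number of holes and particles with label at least $5$. Labels $5$ to $8$ contribute $O(\|R\|^2)$. The number operator for labels at least $9$ commutes with both rotations, is bounded by the energy, and vanishes below energy $9$. It contributes at most $\sum_{m\ge5}2m\tau^{2m}=O(\tau^{10})$. ∎

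### B.2 Proof of Theorem 7

We use a consequence of the min–max principle. Suppose $V(t)\to V_0$ in norm, $V_0$ is bounded below, $L(t)\to1$, and $\Lambda(t)$ is diagonal. Then the singular values of $V(t)\Lambda(t)L(t)$ and of $V_0\Lambda(t)$ agree up to factors $1+o(1)$.

Let $\mathsf h_k$ and $\mathsf e_k$ be the complete and elementary symmetric polynomials in $n$ variables, and let $Z$ be the sum of the variables. The Slater determinants $\mathsf h_k\Delta_n$ and $\mathsf e_k\Delta_n$ occur in $Z^k\Delta_n$ with coefficient $1$. In units of $k!\|\Delta_n\|^2$, the squared norms of these three vectors are
$$\binom{n+k-1}k,\qquad\binom nk,\qquad n^k, \tag{7}$$
respectively. Also $\|\Delta_{n+1}\|^2=(n+1)!\,\|\Delta_n\|^2$.

*Holes.* The operator $1-\rho$ is the Gram operator of $\varphi\mapsto a^\dagger(\varphi)\Psi$. In $N+1$ variables we have $\sum_jz_j^q/\prod_{l\ne j}(z_j-z_l)=\mathsf h_{q-N}$. This gives
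$$a^\dagger(z^ne^{-tz^2/2})\,\Delta_Ne^{tZ^2/2}=\pm\frac{\Delta_{N+1}e^{tZ^2/2}}{\sqrt{N+1}}\,F_n,\qquad F_n=\sum_m\frac{(-tZ)^m}{m!}\,\mathsf h_{n+m-N}.$$
The leading terms are
$$F_{N+l}\sim\mathsf h_l,\qquad F_{N-k}\sim\frac{(-tZ)^k}{k!},\qquad F_{N-1}+tF_{N+1}\sim t^2\big(\tfrac12Z^3-Z\mathsf h_2\big).$$
As a basis, take the normalized orbitals corresponding to $F_{N-k}$ for $2\le k\le N$ and to the last combination, together with the unchanged oscillator states $n\ge N$. This basis change tends to the identity.

The limiting vectors split into orthogonal blocks according to their degree, and they are linearly independent within each block. The blocks of degree $2$ and $3$ give small singular values of orders $t^2,t^2,|t|^3$. For $4\le k\le N$, the block of degree $k$ consists of $\mathsf h_k$ and $Z^k$. Its small singular value is determined by the part of $Z^k\Delta_{N+1}$ orthogonal to $\mathsf h_k\Delta_{N+1}$. By (7),
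$$h_k\sim\frac{N!\,t^{2k}}{(N-k)!\,k!}\Big[(N+1)^k-\binom{N+k}k\Big].$$

*Particles.* Single out one variable $z$, and let $Z$ and $\mathsf e_j$ refer to the other $N-1$. Then $\Delta_Ne^{t(z+Z)^2/2}$ equals
$$\pm\Delta_{N-1}e^{tZ^2/2}\sum_{k>-N}z^{N-1+k}e^{tz^2/2}\,G_k,\qquad G_k=\sum_j(-1)^j\mathsf e_j\frac{(tZ)^{k+j}}{(k+j)!},$$
where terms with $k+j<0$ are omitted. The NONs are $N$ times the squared Schmidt coefficients of the normalized function.

The function is analytic in $t$, so the terms with $k>L$ have total norm $O(|t|^{L+1})$. They may be dropped once $L$ exceeds the index of interest. The leading terms are
$$G_{-j}\sim(-1)^j\mathsf e_j,\qquad G_k\sim\frac{(tZ)^k}{k!},\qquad G_1+tG_{-1}\sim t^2\big(Z\mathsf e_2-\tfrac12Z^3\big).$$
The same block argument applies, with $\mathsf e_k$ in place of $\mathsf h_k$ and with $\mathsf e_k$ absent for $k\ge N$. It gives
$$p_k\sim\frac{(N-1+k)!\,t^{2k}}{(N-1)!\,k!}\Big[(N-1)^k-\binom{N-1}k\Big].$$
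Since $t\sim\delta/N$, the theorem follows. ∎

## References

1. C. Schilling, *Quantum Marginal Problem and its Physical Relevance*, PhD thesis, ETH Zurich (2014), arXiv:1507.00299.
2. C. Schilling, D. Gross, M. Christandl, Phys. Rev. Lett. **110**, 040404 (2013).
3. R. E. Borland, K. Dennis, J. Phys. B **5**, 7 (1972).
4. F. Kirwan, Invent. Math. **77**, 547 (1984).
5. M. Altunbulak, A. Klyachko, Commun. Math. Phys. **282**, 287 (2008).
6. F. Tennie, D. Ebler, V. Vedral, C. Schilling, Phys. Rev. A **93**, 042126 (2016), arXiv:1602.05198.
7. A. Klyachko, arXiv:0904.2009.
8. C. Schilling, Phys. Rev. A **91**, 022105 (2015), arXiv:1409.0019.
9. C. Schilling, C. L. Benavides-Riveros, P. Vrana, Phys. Rev. A **96**, 052312 (2017), arXiv:1703.01612.
10. R. Reuvers, *Selection rules for pinned and quasipinned occupation numbers with degeneracy*, arXiv:2609.22010.
11. F. Tennie, V. Vedral, C. Schilling, Phys. Rev. A **95**, 022336 (2017), arXiv:1509.00358.
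12. T. Maciążek, V. Tsanov, *Quantum marginals from pure doubly excited states*, arXiv:1705.05445.
13. R. Reuvers, *Generalized Pauli constraints in large systems: the Pauli principle dominates*, arXiv:1911.00471.
14. N. Ressayre, Invent. Math. **180**, 389 (2010).
15. M. Vergne, M. Walter, J. Symplectic Geom. **15**, 1209 (2017), arXiv:1410.8144.
16. J. Hersch, B. Zwahlen, C. R. Acad. Sci. Paris **254**, 1559 (1962).
17. D. J. Thouless, Nucl. Phys. **21**, 225 (1960).
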